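\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Entropy bounds for toroidal attractors with little or no smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montealegre Mac\'ias and S\'anchez-Gabites proved that a $\mathcal C^\infty$ diffeomorphism has entropy at least $\log d$ on a toroidal attractor $K\subseteq\mathbb R^3$ of geometric degree $d$, and asked whether smoothness is needed. We prove the bound for every homeomorphism when $K$ is \emph{interlaced}. This is a condition on the embedding of $K$ alone. It holds whenever $\check H^1(K;\mathbb Z)$ is not finitely generated, and also for many attractors with $\check H^1(K;\mathbb Z)=0$ or $\mathbb Z$. For all the other toroidal attractors we prove the same bound under an explicit finite smoothness assumption. The bound is attained up to powers and continuation.
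\end{abstract}

\maketitle

\section{Introduction}

The way an attractor sits in its phase space can be enough to make its dynamics chaotic. Montealegre Mac\'ias and S\'anchez-Gabites \cite{MS} found a precise instance of this among \emph{toroidal} sets, the non-cellular compacta in $\mathbb R^3$ that are intersections of nested solid tori. When such a set $K$ is an attractor for a local homeomorphism $f$ it has a \emph{geometric degree} $d=d_{\mathcal N}(f;K)$. This positive integer is the factor by which $f$ multiplies the number of times a solid torus around $K$ must cross a given meridional disk. The primes $p_i$ which divide $d$ depend only on $K$, and the main estimate of \cite{MS} is that
\begin{equation}\label{eq:bound}
h(f|_K)\geq\log d\geq\log\prod_i p_i
\end{equation}
whenever $f$ is a $\mathcal C^\infty$ local diffeomorphism.

Every term in \eqref{eq:bound} makes sense for homeomorphisms, and \cite[\S 6.2]{MS} asks whether it is true for them. The proof given there converts the growth of the length of a curve into entropy through Yomdin's theorem \cite{Yomdin}. For $\mathcal C^r$ maps this loses a term of order $1/r$, and for homeomorphisms it gives nothing. The bounds for homeomorphisms that we know of in the literature, \cite[\S 6.1]{MS} and the recent theorem of Averna, Barge and S\'anchez-Gabites \cite[Theorem 5.1]{ABS}, rest on Manning's inequality \cite{Manning}. On a toroidal attractor they see only the winding number, which may be $0$ or $1$ however large $d$ is.

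We shall pull disks back instead of pushing curves forward. The preimage of a meridional disk contains at least $d$ meridional disks, possibly with holes. We first show that if these can be kept pairwise disjoint for arbitrarily many generations, then they bound topological horseshoes whose entropies approach $\log d$ (Theorem \ref{thm:criterion}). The difficulty is that disks of different generations may cross each other.

We deal with the crossings in two ways. The first is topological. Call a pair of solid tori $T\subseteq\inte V$ \emph{interlaced} unless a core of $T$ is the union of two arcs which avoid, respectively, two disjoint meridional disks of $V$. Call $K$ interlaced if it has arbitrarily small interlaced pairs of neighbourhoods. For such a $K$, pulling back contracts a combinatorial distance between disks, and the crossings can be removed. The second way applies to every $K$. If the crossings cannot be removed then their number grows like $d^{2n}$ rather than $d^n$, and the surplus pays for the loss in Yomdin's inequality.

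For a local diffeomorphism $f$ write
\[R=\lim_{n\to\infty}\frac1n\log^+\max_{x\in K}\|D_xf^{-n}\|.\]

\begin{theorem}\label{thm:main}
Let $K$ be a toroidal attractor for a local homeomorphism $f$ of $\mathbb R^3$, with geometric degree $d$.
\begin{itemize}
\item[(i)] If $K$ is interlaced, then
\[h(f|_K)\geq\log d\geq\log\prod_ip_i\geq\log2,\]
and the same holds for all the toroidal continuations of $K$. No smoothness is required.
\item[(ii)] If $f$ is a $\mathcal C^r$ local diffeomorphism for an integer $r\geq2$ then, whether or not $K$ is interlaced,
\[h(f|_K)\geq\min\{\log d,\ 2\log d-R/r\}.\]
In particular \eqref{eq:bound} holds as soon as $r\log d\geq R$.
\item[(iii)] Some power $f^q$, whose geometric degree is $d^q$, can be continued through toroidal attractors to an attractor with entropy exactly $\log d^q$.
\end{itemize}
\end{theorem}

Part (ii) contains the $\mathcal C^\infty$ estimate of \cite{MS}, and part (iii) shows that $\log d$ is the best possible bound invariant under continuation. Part (i) answers the question of \cite{MS} for every attractor whose first \v Cech cohomology group is not finitely generated (Example \ref{ex:winding}), and for many on which the homological bounds vanish (Example \ref{ex:fiedler}). It does not answer it completely. The Whitehead continuum is not interlaced, and for it we obtain only the lower bound in (ii).

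Several ideas are borrowed. Disks with holes and their interlacings come from the study of Bing--Whitehead decompositions and contractible open $3$--manifolds (Ancel and Starbird \cite{AS}; Garity, Repov\v s and Wright \cite{GRW}). The way we extract a horseshoe follows Misiurewicz and Szlenk \cite{MSz}, and the horseshoes are of the kind studied by Kennedy and Yorke \cite{KY}. The distance between disks is modelled on the fine curve graph of Bowden, Hensel and Webb \cite{BHW}. On surfaces, Zang \cite{Zang} removes Yomdin's error term above a finite smoothness threshold by quite different methods.

The paper is organized as follows. Section \ref{sec:background} collects the background. In Section \ref{sec:interlaced} we study interlaced sets and give examples. Section \ref{sec:horseshoes} constructs the horseshoes. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:entropy}, and part (iii) in Section \ref{sec:minimal}. Section \ref{sec:concluding} describes what is left open.

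\section{Some background}\label{sec:background}

Solid tori are always tame. Surfaces in a solid torus are compact and locally flat, and two of them are \emph{transverse} if near each common point they look, topologically, like two coordinate planes. By theorems of Bing and Moise (\cite{Bing}, \cite{Moise}) such objects can be made polyhedral, so the usual cut and paste arguments are available.

\subsection{The geometric index and the geometric degree}\label{sub:index}
We refer to \cite[\S\S2--3]{MS} for details. For solid tori $T\subseteq\inte V$, Schubert's \emph{geometric index} $N(T\subseteq V)$ (\cite{Schubert}) is the least $n$ such that some meridional disk of $V$ meets $T$ transversally in exactly $n$ meridional disks. It is also the least number of points in which a meridional disk of $V$ can meet a core of $T$. It is multiplicative for nested tori, and it vanishes precisely when $T$ lies in a ball in $V$. By a \emph{pair} $(V,T)$ we shall mean solid tori $T\subseteq\inte V$ with $N(T\subseteq V)\geq1$.

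A \emph{basis} of a toroidal set $K$ is a neighbourhood basis $\{T_k\}$ such that every $(T_k,T_{k+1})$ is a pair. Suppose $K$ is an attractor for a local homeomorphism $f$, and let $V$ be a solid torus neighbourhood of $K$ in its basin of attraction. Then $f^q(V)\subseteq\inte V$ for all large $q$, and the tori $f^{qk}(V)$ form a basis. Moreover
\begin{equation}\label{eq:power}
N(f^q(V)\subseteq V)=d^q\qquad\text{and}\qquad h(f^q|_V)=q\,h(f|_K).
\end{equation}
The first equality is \cite[Remark 3.10]{MS} and may serve as the definition of $d$. The second holds because entropy is carried by the non-wandering set \cite{Bowen}. The primes which divide $d$ depend only on $K$ by \cite[Theorem 3.9]{MS}.

\subsection{Sheets}
A \emph{sheet} of a solid torus $V$ is a connected, planar, properly embedded surface with exactly one boundary curve that is essential in $\partial V$. (This is a ``meridional disk with holes'' in \cite{GRW}.) We need three elementary properties.
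\smallskip

(S1) Finitely many disjoint sheets can be turned into disjoint meridional disks by a modification in an arbitrarily thin collar of $\partial V$. One caps off the inessential boundary curves, innermost first. In particular the essential boundary curve of a sheet is a meridian.
\smallskip

(S2) A family of $n$ disjoint sheets is cyclically ordered by these meridians, and cuts $V$ into $n$ regions, one between each two consecutive sheets. Indeed, the graph dual to the family has at most one cycle because $\pi_1(V)=\mathbb Z$. A longitude of $\partial V$ which meets each sheet once runs exactly once over each edge, so the graph is a cycle. It follows that a connected set which meets two sheets of the family meets all the sheets in one of the two arcs between them.
\smallskip

(S3) Any two sheets are joined by a finite chain of sheets in which consecutive terms are disjoint. Suppose first that $X$ has an inessential boundary curve, and take one which bounds a disk $\Delta\subseteq\partial V$ with no other curve inside. Push $X$ off itself towards the side of $\Delta$ and cap off that curve. This gives a sheet disjoint from $X$ with one hole less, so we may assume that both sheets are disks. They are then related by an ambient isotopy $D_t$. Carrying along a parallel copy $D'_t$ and taking small time steps gives a chain $D_{t_0},D'_{t_0},D_{t_1},D'_{t_1},\ldots$

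\subsection{Two classical theorems}
We use Kneser--Haken finiteness in the form given by its proof through normal surfaces (see \cite[Theorem III.20]{Jaco}).

\begin{theorem}[Kneser, Haken]\label{thm:haken}
Let $M$ be a compact, orientable, irreducible $3$--manifold with incompressible boundary. There is an integer $C\geq2$ with the following property. Let $P\subseteq M$ be a properly embedded two-sided surface whose components are incompressible, boundary incompressible, and neither spheres nor disks. Then all but at most $C$ components of $M$ cut along $P$ are products $F\times[0,1]$, where $F\times0$ and $F\times1$ are components of $P$ and $\partial F\times[0,1]\subseteq\partial M$.
\end{theorem}

The second theorem is the local form of Yomdin's estimate for curves (\cite{Yomdin}; see also \cite[Appendix B]{MS}). It is used only for part (ii) of Theorem \ref{thm:main}.

\begin{theorem}[Yomdin]\label{thm:yomdin}
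For each integer $r\geq1$ there is a constant $\mu$ with the following property. Let $g$ be a $\mathcal C^r$ map into $\mathbb R^3$, defined near a compact set $E\subseteq\mathbb R^3$, with $\|Dg\|\leq\Lambda$ on $E$ for some $\Lambda\geq1$. Let $\sigma:[0,1]\to\mathbb R^3$ be of class $\mathcal C^r$. For every small enough $\epsilon>0$ there is $c>0$ such that, whenever $x,g(x),\ldots,g^{n-1}(x)\in E$, the restriction of $g^n\circ\sigma$ to
\[\{t:\|g^i(\sigma(t))-g^i(x)\|\leq\epsilon\text{ for }0\leq i\leq n\}\]
has length at most $c\,(\mu\Lambda^{1/r})^n$.
\end{theorem}

\section{Interlaced toroidal sets}\label{sec:interlaced}

\subsection{A normal form}
A sheet of $V$ can meet an inner torus $T$ in a very complicated way. The next lemma simplifies the intersection while keeping track of the cyclic order.

\begin{lemma}\label{lem:normal}
Let $(V,T)$ be a pair and $M=V\setminus\inte T$. Let $X_1,\ldots,X_n$ be disjoint sheets of $V$ transverse to $\partial T$, and let $\mathcal E$ be the set of those components of the $X_i\cap T$ which are sheets of $T$. There are disjoint meridional disks $D_1,\ldots,D_n$ of $V$, transverse to $\partial T$ and with $\partial D_i\subseteq\partial X_i$, such that:
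\begin{itemize}
\item[(a)] each $D_i\cap T$ consists of meridional disks of $T$;
\item[(b)] each $D_i\cap M$ is connected and incompressible in $M$;
\item[(c)] the components of the $D_i\cap T$ which are sheets of $T$ admit an injective map into $\mathcal E$ that preserves the index $i$ and the cyclic order.
\end{itemize}
In particular each $X_i$ contains at least $N(T\subseteq V)$ sheets of $T$.
\end{lemma}

\begin{proof}
Since $T$ lies in no ball in $V$, the manifold $M$ is irreducible and has incompressible boundary. By (S1) there are systems of disks as in the statement which satisfy (c). Choose one which meets $\partial T$ in the least number of curves. We show in four steps that it satisfies (a) and (b).
\smallskip

\emph{Step 1: all the curves are essential in $\partial T$.} Otherwise one of them, lying in $D_i$ say, bounds a disk $\Delta\subseteq\partial T$ with no other curve inside. Replace the subdisk of $D_i$ bounded by $\partial\Delta$ with $\Delta$, and push it off $\partial T$. Each component of the intersection with $T$ either disappears or keeps exactly the same essential boundary curves. Hence (c) still holds, contradicting minimality.
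\smallskip

\emph{Step 2: all the curves are meridians of $T$.} A curve which is innermost in $D_1$ bounds a disk in $T$ or in $M$. The second option is excluded because $\partial M$ is incompressible. So this curve is a meridian, and the others are parallel to it.
\smallskip

\emph{Step 3: each $D_i\cap M$ is connected.} Suppose that some component $F$ of some $D_i\cap M$ misses $\partial V$. Capping $F$ with meridional disks of $T$ gives a sphere in $V$, so $F$ separates $M$. Let $B(F)$ be the closure of the side away from $\partial V$. Any other component $F'$ inside $B(F)$ also misses $\partial V$ and has $B(F')\subsetneq B(F)$. We may therefore choose $F$ so that there is no such $F'$.

Let $c$ be the boundary curve of $F$ which is outermost in $D_i$. The set $B(F)\cap\partial T$ is a union of annuli whose interiors miss all the disks. One of them, $A$, joins $c$ to another boundary curve $c'$ of $F$. Replace the annulus of $D_i$ between $c$ and $c'$ with $A$, and push $A$ into $T$. This reduces the number of curves.

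We check that (c) survives. The components $Q$ and $Q'$ of $D_i\cap T$ adjacent to $c$ and $c'$ merge into a single component $Q''$. Every other component is kept or discarded. Now $Q$ has at least two boundary curves, namely $c$ and its own outermost one. Thus $Q''$ can be a sheet only if $Q$ is an annulus and $Q'$ is a disk. In that case $Q''$ meets $Q'$ and misses the other surviving sheets, so by (S2) it takes the place of $Q'$ in the cyclic order. We assign to it the element of $\mathcal E$ which was assigned to $Q'$. So (c) holds, a contradiction. This proves Step 3, and (a) follows.
\smallskip

\emph{Step 4: each $D_i\cap M$ is incompressible.} Otherwise their union has a compressing disk, with boundary in some $D_i$. Using it to replace the corresponding subdisk of $D_i$ discards at least one disk of $D_i\cap T$ and creates none. This again contradicts minimality.
\end{proof}

\subsection{Interlaced pairs and sets}

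\begin{definition}\label{def:pair}
A pair $(V,T)$ is \emph{interlaced} if there do not exist disjoint meridional disks $D_1,D_2$ of $V$ and arcs $\alpha_1,\alpha_2$ such that $\alpha_1\cup\alpha_2$ is a core of $T$ and $\alpha_i\cap D_i=\emptyset$ for $i=1,2$.
\end{definition}

A pair of index one is not interlaced, as one sees by taking two parallel disks which meet the core once each. The name is explained by the following property.

\begin{lemma}\label{lem:alternate}
Let $(V,T)$ be interlaced, and let $X_1,X_2$ be disjoint sheets of $V$ transverse to $\partial T$. Then there are disjoint sheets $E_1,E_2,E_3,E_4$ of $T$, in this cyclic order, with $E_1\cup E_3\subseteq X_1$ and $E_2\cup E_4\subseteq X_2$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:normal}. The disks of $D_1\cap T$ and those of $D_2\cap T$ then form two complementary intervals in the cyclic order. A core of $T$ which meets each of these disks once is the union of an arc missing $D_1$ and an arc missing $D_2$.
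\end{proof}

\begin{lemma}\label{lem:monotone}
Let $(V',V)$, $(V,T)$ and $(T,T')$ be pairs. If $(V,T)$ is interlaced then so is $(V',T')$.
\end{lemma}

\begin{proof}
Suppose there are disks $D_i$ and arcs $\alpha_i$ as in Definition \ref{def:pair} for $(V',T')$. Perturb the disks to be transverse to $\partial V$ and $\partial T$. Each $D_i$ contains a sheet $X_i$ of $V$ by Lemma \ref{lem:normal}. Take $E_1,\ldots,E_4$ from Lemma \ref{lem:alternate}. The arc $\alpha_1\subseteq T$ misses $E_1\cup E_3$, so by (S2) it misses one of $E_2,E_4$. The arc $\alpha_2$ misses both. Hence a core of $T'$ misses a sheet of $T$, and by (S1) it misses a meridional disk of $T$. This contradicts $N(T'\subseteq T)\geq1$.
\end{proof}

\begin{definition}
A toroidal set with basis $\{T_k\}$ is \emph{interlaced} if for every $k$ there is $l>k$ such that $(T_k,T_l)$ is interlaced.
\end{definition}

By Lemma \ref{lem:monotone} this does not depend on the basis. In the notation of Subsection \ref{sub:index}, an attractor $K$ is interlaced if and only if $(V,f^{qk}(V))$ is interlaced for some $k\geq1$. In that case $d\geq2$.

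\begin{example}\label{ex:winding}
Suppose $(V,T)$ is not interlaced. We may assume that $\alpha_1$ and $\alpha_2$ share only their endpoints and, after an isotopy, that $D_1$ and $D_2$ are fibres of $V=\mathbb S^1\times\mathbb D^2$. Along each $\alpha_i$ the angle varies by less than one turn, so the winding number $m$ of $T$ in $V$ satisfies $|m|\leq1$.

Thus every pair with $|m|\geq2$ is interlaced. The group $\check H^1(K;\mathbb Z)$ is the direct limit of copies of $\mathbb Z$ under multiplication by the successive winding numbers. Hence \emph{every toroidal set for which this group is not finitely generated is interlaced}.

For a concrete case, compose the dyadic solenoid map with the map of \cite[Example 6.2]{MS}, which has winding number $1$ and index $3$. The attractor $K$ has prime divisors $2$ and $3$. By Theorem \ref{thm:main}, every local homeomorphism with $K$ as an attractor has entropy at least $\log6$. The universal homological bound is $\log2$.
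\end{example}

\begin{example}\label{ex:fiedler}
Interlaced pairs exist with every winding number $m$. Project an oriented core of $T$ to a knot diagram in the annulus $\mathbb S^1\times[-1,1]$. A crossing $c$ cuts the curve into two loops. Let $k(c)$ be the winding number of the one that starts on the upper strand, and let $W_k$ be the sum of the signs of the crossings with $k(c)=k$. For $k\neq0,m$ this number is unchanged by Reidemeister moves; it is Fiedler's state sum \cite{Fiedler}.

Suppose $(V,T)$ is not interlaced, and position the core as in Example \ref{ex:winding}. At each crossing one of the two loops contains at most one of the two endpoints of $\alpha_1$, so its winding number is $-1$, $0$ or $1$. Therefore \emph{if $W_k\neq0$ for some $k$ with $|k|\geq2$ and $|m-k|\geq2$, the pair is interlaced}.

Now take any diagram having a crossing with $k(c)=|m|+2$. Switching that crossing changes $W_{|m|+2}$ by one, so at least one of the two curves gives an interlaced pair. For instance, let the Whitehead curve go twice around $V$ before its ends clasp, as in the McMillan links of \cite{GRW}. Then $m=0$ and $W_2=\pm1$. The resulting attractors are interlaced and have the \v Cech cohomology of a point.
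\end{example}

\subsection{Invariance under continuation}
Continuations are understood as in \cite[\S2.3]{MS}: a continuous family of local homeomorphisms $f_\lambda$, $\lambda\in[0,1]$, with attractors $K_\lambda$ which locally in $\lambda$ share a trapping region.

\begin{proposition}\label{prop:continuation}
In a continuation through toroidal attractors, either all the $K_\lambda$ are interlaced or none is.
\end{proposition}

\begin{proof}
Fix $\lambda_0$. The proof of \cite[Proposition 3.12]{MS} provides $V$, $q$ and an interval around $\lambda_0$ on which $\{f_\lambda^{qk}(V)\}_k$ is a basis of $K_\lambda$. For each $k$, the maps $f_\lambda^{qk}\circ f_{\lambda_0}^{-qk}$ form an isotopy of a neighbourhood of $f_{\lambda_0}^{qk}(V)$ in $\inte V$. By the isotopy extension theorem of Edwards and Kirby \cite[Corollary 1.2]{EK}, the pairs $(V,f_\lambda^{qk}(V))$ are homeomorphic for all $\lambda$ in the interval. So being interlaced is locally constant in $\lambda$.
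\end{proof}

\section{Horseshoes bounded by sheets}\label{sec:horseshoes}

In this section and the next, $f:V\to\inte V$ is a topological embedding of a solid torus with a tame image. We set $T_j=f^j(V)$ and $N=N(T_1\subseteq V)$, and assume that $N\geq2$.

Call a sheet of $V$ \emph{regular} if it is transverse to $\partial T_j$ for every $j\geq1$. Any sheet can be made regular by an arbitrarily small homeomorphism of $V$. One puts it in general position with each $\partial T_j$ separately, using homeomorphisms with disjoint supports and sizes tending to zero.

The \emph{children} of a regular sheet $X$ are the components of $f^{-1}(X)$ which are sheets of $V$. They are again regular. They are finite in number, and by Lemma \ref{lem:normal} there are at least $N$ of them. Children of disjoint sheets are disjoint. Iterating, we obtain the \emph{descendants} of $X$ of generation $k\geq0$, which are components of $f^{-k}(X)$.

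\begin{theorem}\label{thm:criterion}
Suppose that
\begin{itemize}
\item[$(*)$] for every $J$ there is a regular sheet $X$ with $X\cap f^k(X)=\emptyset$ for $1\leq k\leq J$.
\end{itemize}
Then $h(f)\geq\log N$.
\end{theorem}

The proof depends on a lemma which says that, on a family of disjoint sheets, $f$ behaves like an $N$--to--one circle map with boundedly many monotone pieces. We state it, deduce the theorem, and then prove it. An \emph{interval} in a finite cyclically ordered set is a run of consecutive elements, with its linear order.

\begin{lemma}\label{lem:branches}
There is an integer $C\geq2$, depending only on $(V,T_1)$, with the following property. Every finite nonempty family $\mathcal F$ of disjoint regular sheets can be cut into at most $C$ intervals, called blocks, and on each block one can define $N$ maps, called branches, in such a way that:
\begin{itemize}
\item[(i)] a branch sends each sheet to one of its children;
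\item[(ii)] the images of all the branches are pairwise disjoint intervals of their union $\mathcal F'$;
\item[(iii)] each branch preserves or reverses the order.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $n$ so large that $s:=\lfloor N^n/(2Cn)\rfloor-2\geq1$, and take $X$ from $(*)$ with $J=Cn^2+2n$. The sets $f^{-k}(X)$, $0\leq k\leq J$, are pairwise disjoint. Let $\mathcal F_k$ be the family of descendants of $X$ of generation at most $k$. Choose a longitude $S$ of $\partial V$ which meets each sheet of $\mathcal F_J$ once, and use it to regard $\mathcal F_J$ as a subset of the circle $S$.
\smallskip

\emph{A one-dimensional model.} Apply Lemma \ref{lem:branches} to $\mathcal F_{J-1}$. Choose a point of $S\setminus\mathcal F_J$ at each of the cuts, and let $Z_0$ be the set of these points. Then $1\leq|Z_0|\leq C$, and each component of $S\setminus Z_0$ contains one block. By (ii) and (iii) the branches extend to embeddings of these components into $S$ with pairwise disjoint images. Let $w$ be their common inverse, a partially defined map of $S$, and put
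\[Z=Z_0\cup w(Z_0)\cup\ldots\cup w^{n-1}(Z_0).\]
Then $|Z|\leq Cn$. Also $Z\cap\mathcal F_{J-n}=\emptyset$, because $w^{-k}(\mathcal F_{J-n})\subseteq\mathcal F_J$ for $k\leq n$.

Let $I$ be a component of $S\setminus Z$. A composition of fewer than $n$ branches carries $I$ to an arc which misses $Z_0$, and on that arc $N$ further branches are defined. So there are $N^n$ compositions $b:I\to S$ of $n$ branches, and their images are pairwise disjoint arcs. Each of them sends a sheet $Y\in I\cap\mathcal F_{J-n}$ to a sheet $b(Y)$ with $f^n(b(Y))\subseteq Y$. At most $Cn$ of the images meet $Z$. Hence some component $\nu(I)$ of $S\setminus Z$ contains at least $2s+2$ of them.

Start from the component which contains $X$ and iterate $\nu$. For $i\leq Cn$, the $i$th iterate contains a sheet of generation $in$. Two of these iterates coincide. We obtain components $I_i$, indexed by $i\in\mathbb Z/p$ for some $p\geq1$, such that $\nu(I_i)=I_{i+1}$ and each $I_i$ contains a sheet $X_i\in\mathcal F_{J-2n}$.
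\smallskip

\emph{The horseshoe.} For each $i$ choose $2s+2$ of the compositions,
\[b_{i,0},\ldots,b_{i,2s+1}:I_i\to I_{i+1},\]
numbered in the order of their images along $I_{i+1}$. Define
\[A_{i+1}=b_{i,0}(X_i),\qquad B_{i+1}=b_{i,s+1}(X_i).\]
These are distinct sheets in $I_{i+1}\cap\mathcal F_{J-n}$. For $l\neq0,s+1$ let $H_{i,l}$ be the closed region of $V$ between the sheets $b_{i,l}(A_i)$ and $b_{i,l}(B_i)$ which corresponds to a subarc of $b_{i,l}(I_i)$. For a fixed $i$ these $2s$ compact sets are pairwise disjoint, and $s$ of them lie in each of the two regions bounded by $A_{i+1}\cup B_{i+1}$. Take $\epsilon>0$ smaller than the distance between $H_{i,l}$ and $H_{i,l'}$ for all $i$ and all $l\neq l'$.

A path in $V$ from $A_{i+1}$ to $B_{i+1}$ traverses one of the two regions between these sheets. So for $s$ values of $l$ it has a subpath in $H_{i,l}$ which joins $b_{i,l}(A_i)$ to $b_{i,l}(B_i)$. The image of each such subpath under $f^n$ joins $A_i$ to $B_i$. By induction on $t$, for every $i$ each path from $A_i$ to $B_i$ contains $s^t$ points which are $(t,\epsilon)$--separated for $f^n$. Thus $n\,h(f)\geq\log s$, and letting $n\to\infty$ gives $h(f)\geq\log N$.
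\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:branches}]
Let $C$ be the constant of Theorem \ref{thm:haken} for $M=V\setminus\inte T_1$. If $\mathcal F$ has at most two sheets, take each as a block. Otherwise write $\mathcal F=\{X_1,\ldots,X_n\}$ in cyclic order and let $D_1,\ldots,D_n$ be given by Lemma \ref{lem:normal}.

In an irreducible manifold bounded by tori, a two-sided incompressible surface is boundary incompressible unless it is a boundary parallel annulus. The surfaces $D_i\cap M$ meet both components of $\partial M$, so they are not boundary parallel and Theorem \ref{thm:haken} applies to them.

Let $U_i$ be the ball in $V$ between $D_i$ and $D_{i+1}$. It meets $T_1$ in solid cylinders, and the sets $U_i\cap M$ are the components of $M$ cut along the $D_i\cap M$. When $U_i\cap M$ is a product, every cylinder of $U_i\cap T_1$ runs from $D_i$ to $D_{i+1}$. Cut $\mathcal F$ at the indices where $U_i\cap M$ is not a product, or at any one index if there is none. This gives at most $C$ blocks.

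For a block $X_i,\ldots,X_l$, the part of $T_1$ between $D_i$ and $D_l$ consists of cylinders, each of which crosses $D_i,\ldots,D_l$ once and in this order. (They degenerate to disks if $i=l$.) There is one for each disk of $D_i\cap T_1$, so there are at least $N$. Keep $N$ of them for each block. The cylinders kept are pairwise disjoint, so the disks in each of them form an interval in the cyclic order of $T_1$. Transporting these disks by the map in Lemma \ref{lem:normal}(c), and then by $f^{-1}$, defines the branches.
\end{proof}

\section{The entropy of toroidal attractors}\label{sec:entropy}

Parts (i) and (ii) of Theorem \ref{thm:main} follow from two statements about embeddings of a solid torus.

\begin{theorem}\label{thm:C0}
If $(V,T_1)$ is interlaced then $(*)$ holds, and so $h(f)\geq\log N$.
\end{theorem}

\begin{theorem}\label{thm:Cr}
Suppose that $V\subseteq\mathbb R^3$ is smooth and that $f$ is a $\mathcal C^r$ embedding of a neighbourhood of $V$, with $r\geq2$. Put $R_V=\lim_n\frac1n\log^+\max_{x\in V}\|(D_xf^n)^{-1}\|$. If $(*)$ fails, then $h(f)\geq2\log N-R_V/r$.
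\end{theorem}

\begin{proof}[Proof of parts (i) and (ii) of Theorem \ref{thm:main}]
Here $f$ is the local homeomorphism of that theorem. Take $V$ and $q$ as in Subsection \ref{sub:index}.

For (i), replace $q$ with a multiple so that $(V,f^q(V))$ is interlaced. Then $d\geq2$, and Theorem \ref{thm:C0} applied to $f^q|_V$ gives $h(f|_K)\geq\log d$ by \eqref{eq:power}. Toroidal continuations of $K$ are interlaced by Proposition \ref{prop:continuation} and have the same geometric degree by \cite[Theorem 3.13]{MS}.

For (ii) we may assume that $d\geq2$ and that $V$ is smooth. Orbits in $V$ enter any given neighbourhood of $K$ in a bounded time and stay there, so the number $R_V$ of $f^q|_V$ equals $qR$. Now apply Theorem \ref{thm:criterion} or Theorem \ref{thm:Cr} to $f^q|_V$, according to whether $(*)$ holds, and use \eqref{eq:power}.
\end{proof}

In both proofs we shall treat the iterates in $(*)$ one at a time.

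\begin{lemma}\label{lem:stuck}
If $(*)$ fails, then every regular sheet has a descendant $X$ with the following property: there is $k\geq1$ such that $Y\cap f^k(Y)\neq\emptyset$ for all descendants $Y$ of $X$.
\end{lemma}

\begin{proof}
If $Y'$ is a child of $Y$, then $f$ maps $Y'\cap f^k(Y')$ into $Y\cap f^k(Y)$. So the condition $Y\cap f^k(Y)=\emptyset$ is inherited by descendants. If the conclusion failed for some regular sheet, we could pass to a descendant which satisfies this condition for $k=1$, then to a descendant of that one which also satisfies it for $k=2$, and so on. This would give $(*)$.
\end{proof}

\subsection{The interlaced case}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
For regular sheets $X$ and $Y$ let $\rho(X,Y)$ be the least $n\geq2$ for which there is a chain $X=Y_0,Y_1,\ldots,Y_n=Y$ of regular sheets with consecutive terms disjoint. It is finite by (S3), since the intermediate sheets can be perturbed to be regular.
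\smallskip

\emph{Claim 1. If $\rho(X,Y)=2$, every child $X'$ of $X$ is disjoint from some child of $Y$.}

Let $Z$ be a regular sheet disjoint from $X$ and from $Y$. By Lemma \ref{lem:alternate} there are children $Z_1,Z_2$ of $Z$ and $Y_1,Y_2$ of $Y$ in the cyclic order $Z_1,Y_1,Z_2,Y_2$. The connected set $X'$ misses $Z_1\cup Z_2$, so by (S2) it misses $Y_1$ or $Y_2$.
\smallskip

\emph{Claim 2. For any children $X'$ of $X$ and $Y'$ of $Y$,}
\[\rho(X',Y')\leq\max\{2,\rho(X,Y)-1\}.\]

Let $Y_0,\ldots,Y_n$ be a shortest chain from $X$ to $Y$. If $n=2$, any child of $Y_1$ is disjoint from both $X'$ and $Y'$. If $n\geq3$, Claim 1 gives a child $Y_2'$ of $Y_2$ disjoint from $X'$. Take any children $Y_i'$ of $Y_i$ for $2<i<n$. Then $X',Y_2',\ldots,Y'_{n-1},Y'$ is a chain of length $n-1$.
\smallskip

Now let $X_0$ be any regular sheet and let $k\geq1$. Choose a sequence $X_0,X_1,\ldots$ in which each term is a child of the preceding one. By Claim 2 there is $j$ with $\rho(X_j,X_{j+k})=2$. By Claim 1, $X_{j+k}$ has a child $Y$ disjoint from $X_{j+1}$. Since $f^k(Y)\subseteq X_{j+1}$, we get $Y\cap f^k(Y)=\emptyset$. As $X_0$ and $k$ were arbitrary, $(*)$ holds by Lemma \ref{lem:stuck}.
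\end{proof}

\subsection{Finite smoothness}
We now drop the interlacing assumption. Theorem \ref{thm:Cr} will follow by applying Yomdin's estimate to the \emph{inverse} of $f$ and the curves provided by the next lemma.

\begin{lemma}\label{lem:quadratic}
Under the hypotheses of Theorem \ref{thm:Cr}, if $(*)$ fails there are a finite union $L$ of compact $\mathcal C^r$ curves and a constant $c_0>0$ such that $f^{-j}(L\cap T_j)$ has length at least $c_0N^{2j}$ for all large $j$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:Cr} from Lemma \ref{lem:quadratic}]
Fix $q\geq1$. We use Theorem \ref{thm:yomdin} with $g=f^{-q}$, $E=T_q$ and $\Lambda_q=\max\{1,\max_V\|(Df^q)^{-1}\|\}$. For a small $\epsilon$, let $S_n$ be the least number of $(n,\epsilon)$--dynamical balls of $f^q$ needed to cover $V$. Reading orbits backwards, $f^{qn}$ carries the ball centred at $y$ into the $(n,\epsilon)$--dynamical ball of $g$ centred at $x=f^{qn}(y)$, and $x,\ldots,g^{n-1}(x)\in T_q$. Hence, for some constant $c$ and all large $n$,
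\[c_0N^{2qn}\leq\operatorname{length}f^{-qn}(L\cap T_{qn})\leq c\,S_n\,(\mu\Lambda_q^{1/r})^n.\]
Taking exponential growth rates gives $2q\log N\leq q\,h(f)+\log\mu+\frac1r\log\Lambda_q$. Divide by $q$ and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quadratic}]
All preimages are taken in $V$. Let $C$ be as in Lemma \ref{lem:branches}, and let $\theta:V\to\mathbb S^1$ be a smooth fibration by meridional disks. Since $r\geq2$, Sard's theorem applies to the maps $\theta\circ f^j$ on $\partial V$ and $(\theta,\theta\circ f^k)$ on $\inte V$. So we can choose distinct fibres $D_1,\ldots,D_{2C+1}$ which are regular sheets and such that $D_a\cap f^{-k}(D_b)\cap\inte V$ is a $\mathcal C^r$ one-dimensional submanifold for all $a\neq b$ and $k\geq1$.

By Lemma \ref{lem:stuck}, for each $a$ there are a descendant $X_a$ of $D_a$ and an integer $k_a\geq1$ such that
\begin{equation}\label{eq:stuck}
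Y\cap f^{k_a}(Y)\neq\emptyset\quad\text{for every descendant $Y$ of $X_a$.}
\end{equation}
Passing to further descendants, we may assume that all the $X_a$ have the same generation $j_0$. Set $\mathcal G_{j_0}=\{X_1,\ldots,X_{2C+1}\}$, and define $\mathcal G_{j+1}=\mathcal G_j'$ inductively by Lemma \ref{lem:branches}. Each sheet of $\mathcal G_j$ has exactly $N$ children in $\mathcal G_{j+1}$. We give the label $a$ to the descendants of $X_a$.
\smallskip

\emph{Step 1: many neighbours have different labels.} Let $e_j$ be the number of pairs of consecutive sheets in $\mathcal G_j$ with different labels. Each such pair within a block produces $N$ such pairs in $\mathcal G_{j+1}$, so $e_{j+1}\geq N(e_j-C)$. Since $N\geq2$, this gives $e_{j+1}-2C\geq N(e_j-2C)$. As $e_{j_0}=2C+1$, we obtain $e_j\geq N^{j-j_0}$.

Let $\kappa=\max_ak_a$. We can cut $\mathcal G_j$ into at most $\kappa C$ intervals such that on each of them, for every $k\leq\kappa$, there are $N^k$ compositions of $k$ branches. These are monotone and their images are disjoint intervals of $\mathcal G_{j+k}$. Indeed, each of the at most $C$ cuts between the blocks of $\mathcal G_{j+k}$ splits at most one image, so passing from $k$ to $k+1$ requires at most $C$ new cuts in $\mathcal G_j$.

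By the pigeonhole principle, for every large $j$ there are one such interval $I$ and labels $a\neq b$ such that $I$ contains sheets
\[Y_1<W_1<Y_2<W_2<\ldots<Y_{3u}<W_{3u},\]
where the $Y_i$ have label $a$, the $W_i$ have label $b$, and $u\geq c_1N^j$. The constant $c_1>0$ does not depend on $j$.
\smallskip

\emph{Step 2: many pairs of sheets meet.} Put $k=k_a$, and let $\beta,\beta':I\to\mathcal G_{j+k}$ be two different compositions of $k$ branches. Let $u<i\leq2u$. By \eqref{eq:stuck} the sheet $\beta(Y_i)$ meets $f^k(\beta(Y_i))\subseteq Y_i$, and likewise for $\beta'$. Thus the connected set $Y_i$ meets both $\beta(Y_i)$ and $\beta'(Y_i)$.

The sheet $\beta'(Y_i)$ lies outside the interval $\beta(I)$. So one of the two arcs between $\beta(Y_i)$ and $\beta'(Y_i)$ contains $\beta(W_1),\ldots,\beta(W_u)$, and the other contains $\beta(W_{2u+1}),\ldots,\beta(W_{3u})$. By (S2), $Y_i$ meets at least $u$ of these sheets.

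We have found $u^2$ pairs of intersecting sheets in $\mathcal G_j\times\mathcal G_{j+k}$ with labels $(a,b)$. Their parents form at least $u^2/N^2$ distinct pairs, and each pair of parents has a common point in $T_1$. Shifting $j$ by one, we conclude that there is $c_2>0$ such that for every large $j$ there are labels $a\neq b$ and at least $c_2N^{2j}$ pairs
\[(Y,W)\in\mathcal G_j\times\mathcal G_{j+k_a}\quad\text{with labels $(a,b)$ and}\quad Y\cap W\cap T_1\neq\emptyset.\]

\emph{Step 3: length.} For $a\neq b$ choose a compact one-dimensional manifold $L_{ab}\subseteq D_a\cap f^{-k_a}(D_b)\cap\inte V$ which contains $D_a\cap f^{-k_a}(D_b)\cap T_1$. Let $L$ be the union of the $L_{ab}$. For $j\geq1$ we have
\[f^{-j}(L_{ab})=f^{-j}(D_a)\cap f^{-j-k_a}(D_b).\]
In each pair of Step 2, $Y$ is a component of $f^{-j}(D_a)$ and $W$ is a component of $f^{-j-k_a}(D_b)$. Different pairs therefore give different components of $f^{-j}(L_{ab})$ which meet $T_1$. If such a component misses $\partial V$, its image under $f^j$ is a whole component of $L_{ab}$, and the number of these is bounded independently of $j$. Every other one has length at least $\operatorname{dist}(T_1,\partial V)>0$. The lemma follows.
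\end{proof}

\section{Attractors with the least possible entropy}\label{sec:minimal}

In \cite[\S4]{MS} attractors with $d=1$ are continued to attractors with zero entropy. For a general $d$ we reach entropy $\log d$ by placing all the folds of the embedding in the basin of a sink.

\begin{proof}[Proof of part (iii) of Theorem \ref{thm:main}]
Take $V$ and $q$ as in Subsection \ref{sub:index}, and set $F=f^q$ and $N=d^q$. We shall find an ambient isotopy $G_\lambda$ supported in $\inte V$ such that $G_1\circ F|_V$ has entropy $\log N$. This suffices. Each $G_\lambda\circ F$ has $V$ as a trapping region and carries it to a torus of index $N\geq1$, so its attractor is toroidal.

Identify $V$ with $\mathbb S^1\times\mathbb D^2$. After an isotopy we may assume that $F|_V$ is a smooth embedding and that the curve $\gamma(t)=F(t,0)=(w(t),z(t))$ crosses $\{0\}\times\mathbb D^2$ transversally in exactly $N$ points. Choose a closed arc $A$ around $0$ such that $w^{-1}(A)$ consists of $N$ arcs, each mapped diffeomorphically onto $A$. Let $B$ be the closure of $\mathbb S^1\setminus A$. Reparametrize $\gamma$, preserving its orientation, so that the $N$ arcs lie in $\inte A$, the map $w$ is affine on each of them, and $\|\gamma'\|<1/4$ on $B$.

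Choose a plane field transverse to $\gamma$ which is tangent to the meridional disks for $t$ in a neighbourhood of $w^{-1}(A)$. Give it a framing $P(t)$ in the homotopy class determined by $F$, and set
\[g(t,x)=\gamma(t)+\epsilon P(t)x.\]
For small $\epsilon>0$ this is an embedding. By uniqueness of tubular neighbourhoods and isotopy extension, it has the form $G_1\circ F|_V$ for an isotopy $G_\lambda$ as above.

Again for small $\epsilon$, the map $g$ sends every point with $t\notin w^{-1}(A)$ into $B\times\mathbb D^2$, and it is a contraction of $B\times\mathbb D^2$ into itself. So, apart from one fixed point, its non-wandering set lies in $\Sigma\times\mathbb D^2$, where $\Sigma=\bigcap_{n\geq0}w^{-n}(A)$. There $g$ is a skew product with contracting fibres over $w|_\Sigma$, which is the full shift on $N$ symbols. Hence $h(g)=\log N$.
\end{proof}

Together with part (i), this shows that for an interlaced attractor the minimum of the entropy over all toroidal continuations of $f^q$ exists and equals $\log d^q$.

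\section{Concluding remarks}\label{sec:concluding}

The Whitehead curve meets two parallel meridional disks in the order $1,2,2,1$, so it gives a pair which is not interlaced. The same is true of its iterates, as one sees by placing each new clasp between a disk labelled $1$ and a disk labelled $2$. Our argument for homeomorphisms uses interlacing only in Claim 1 of the proof of Theorem \ref{thm:C0}, and we have no substitute for that claim. What remains of the question in \cite[\S6.2]{MS} is the following.
\smallskip

\emph{Question. Let $f:V\to\inte V$ be a tame embedding such that none of the pairs $(V,f^n(V))$ is interlaced. Is $h(f)\geq\log N(f(V)\subseteq V)$?}
\smallskip

A counterexample would have winding number $0$ or $\pm1$. By Theorem \ref{thm:criterion} there would be a number $J$ such that every regular sheet meets one of its first $J$ images. By Theorem \ref{thm:Cr} it could not be a $\mathcal C^r$ embedding with $r\geq2$ and $r\log N\geq R_V$.

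\begin{thebibliography}{99}

\bibitem{AS} F.~D. Ancel and M.~P. Starbird. The shrinkability of Bing--Whitehead decompositions. \emph{Topology}, 28:291--304, 1989.

\bibitem{ABS} N.~Averna, H.~Barge and J.~J. S\'anchez-Gabites. Homotopical lower bounds on the entropy of attractors. arXiv:2612.02210, 2026.

\bibitem{Bing} R.~H. Bing. Locally tame sets are tame. \emph{Ann. of Math. (2)}, 59:145--158, 1954.

\bibitem{BHW} J.~Bowden, S.~Hensel and R.~Webb. Quasi-morphisms on surface diffeomorphism groups. \emph{J. Amer. Math. Soc.}, 35:211--231, 2022.

\bibitem{Bowen} R.~Bowen. Topological entropy and axiom A. In \emph{Global Analysis}, Proc. Sympos. Pure Math. XIV, pages 23--41. Amer. Math. Soc., 1970.

\bibitem{EK} R.~D. Edwards and R.~C. Kirby. Deformations of spaces of imbeddings. \emph{Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem{Fiedler} T.~Fiedler. A small state sum for knots. \emph{Topology}, 32:281--294, 1993.

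\bibitem{GRW} D.~J. Garity, D.~D. Repov\v s and D.~G. Wright. Contractible $3$--manifolds and the double $3$--space property. \emph{Trans. Amer. Math. Soc.}, 370:2039--2055, 2018. arXiv:1711.05043.

\bibitem{Jaco} W.~Jaco. \emph{Lectures on three-manifold topology}. CBMS Regional Conference Series in Mathematics 43. Amer. Math. Soc., 1980.

\bibitem{KY} J.~Kennedy and J.~A. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.}, 353:2513--2530, 2001.

\bibitem{Manning} A.~Manning. Topological entropy and the first homology group. In \emph{Dynamical systems, Warwick 1974}, Lecture Notes in Math. 468, pages 185--190. Springer, 1975.

\bibitem{MSz} M.~Misiurewicz and W.~Szlenk. Entropy of piecewise monotone mappings. \emph{Studia Math.}, 67:45--63, 1980.

\bibitem{Moise} E.~E. Moise. \emph{Geometric topology in dimensions 2 and 3}. Springer, 1977.

\bibitem{MS} P.~Montealegre Mac\'ias and J.~J. S\'anchez-Gabites. Universal bounds on the entropy of toroidal attractors. arXiv:2403.18780, 2024.

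\bibitem{Schubert} H.~Schubert. Knoten und Vollringe. \emph{Acta Math.}, 90:131--286, 1953.

\bibitem{Yomdin} Y.~Yomdin. Volume growth and entropy. \emph{Israel J. Math.}, 57:285--300, 1987.

\bibitem{Zang} Y.~Zang. Entropy formula for surface diffeomorphisms. arXiv:2602.10033, 2026.

\end{thebibliography}

\end{document}
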